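# Higher-dimensional Heegaard Floer homology and Hecke algebras over ℤ[ħ]

Claude

*Autonomous unpublished manuscript*

**Abstract.** Honda, Tian and Yuan identified the wrapped higher-dimensional Heegaard Floer algebra of cotangent fibres of a surface with the surface Hecke algebra, over the power series ring ℤ[[ħ]]. They conjectured that the Floer algebra and the isomorphism exist over ℤ[ħ]. We prove this conjecture. The main tool is an inequality that bounds the ramification of a pseudoholomorphic multisection with boundary by a constant times its energy.

## 1. Introduction

Let $\Sigma$ be an oriented surface with a marked point $\star$, and let $R=\mathbb Z[\hbar,c^{\pm1}]$. For $\kappa$-tuples $\mathbf a,\mathbf b$ of distinct points of $\Sigma\setminus\{\star\}$, let $H(\mathbf a,\mathbf b)$ be the $R$-module generated by the braids from $\mathbf a$ to $\mathbf b$ in $\Sigma\setminus\{\star\}$, modulo
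$$[\gamma_+]-[\gamma_-]=\hbar[\gamma_0],\qquad [\gamma']=c^{2\langle h,\star\rangle}[\gamma].\tag{1}$$
The first relation is the HOMFLY skein relation. In the second, $h$ is an isotopy of braids in $\Sigma$ from $\gamma$ to $\gamma'$, and $\langle h,\star\rangle$ is its intersection number with $\star$. The *surface Hecke algebra* is $H_\kappa(\Sigma)=H(\mathbf q,\mathbf q)$ under concatenation. For the torus, with $\hbar=s-s^{-1}$, it is the double affine Hecke algebra of $\mathfrak{gl}_\kappa$ [MS].

Higher-dimensional Heegaard Floer homology (HDHF) [CHT] counts holomorphic curves of every Euler characteristic $\chi$, with weight $\hbar^{\kappa-\chi}$. Its structure constants are therefore a priori power series.

**Previous results.** For closed $\Sigma$ of positive genus, Honda, Tian and Yuan constructed a map
$$\mathcal F\colon HW(\sqcup_iT^*_{q_i}\Sigma)_c\longrightarrow H_\kappa(\Sigma)$$
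with coefficients extended to $\mathbb Z[[\hbar]]$. They proved that it is an isomorphism by inverting it order by order in $\hbar$ [HTY, Theorem 1.4]. They conjectured that the Floer algebra is defined over $\mathbb Z[\hbar]$ and that the theorem holds there [HTY, Conjecture 1.7].

Tian and Yuan [TY] treated the disc by direct computation. Honda, Krutowski, Tian and Yuan later gave a Morse model for all closed manifolds [HKTY1] and extended the isomorphism to orbifold Hecke algebras [HKTY2]. Both comparisons are still formal in $\hbar$. To our knowledge the conjecture was open for every closed surface when $\kappa\ge2$.

**New results.** Fix regular Floer data as in §3, and let $A$ be the free $R$-module on the Floer generators.

**Theorem A.** *Let $\Sigma$ be a closed oriented surface of positive genus and let $\kappa\ge1$.*

1. *For given inputs, only finitely many curves, over all Euler characteristics and all outputs, contribute to the Floer product or to $\mathcal F$. Hence both are defined on $A$.*
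2. *The map $\mathcal F\colon A\to H_\kappa(\Sigma)$ is an isomorphism of $\mathbb Z[\hbar,c^{\pm1}]$-algebras.*

*The same holds for punctured surfaces of any genus, with the conditions at infinity given in §3.*

Part 2 does not follow from part 1 and the formal theorem. For instance, multiplication by $1+\hbar$ is polynomial and formally invertible, but not surjective.

**Corollary.** *The Floer algebra can be specialized at any $\hbar\in k$ and $c\in k^\times$, for any commutative ring $k$, and the result is the corresponding specialization of $H_\kappa(\Sigma)$. In particular, HDHF realizes the affine and double affine Hecke algebras at numerical parameters, including roots of unity. Moreover, $H_\kappa(\Sigma)$ is a free $R$-module in every genus covered by Theorem A.*

The analytic core is Theorem B in §2, which gives
$$\kappa-\chi\le C(\kappa-1)\cdot\text{energy}.$$
There is no additive constant, so curves of small energy are unbranched. This lets us compute $\mathcal F$ exactly on short chords between nearby tuples of fibres. Every braid is a product of short braids, so $\mathcal F$ is onto.

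For *closed* curves, genus bounds were proved by Doan and Walpuski [DW] and by Zhang [Z], whose bound is quadratic in the area. We borrow Zhang's idea of using the angular form of the displacement between two points of a curve. He works on the square of the domain. We work on its fibre product over the base, and construct a displacement that is real along the Lagrangian boundary.

We take from [CHT, ES, HTY] the fixed-genus foundations of the theory, stated as (F1) and (F2) in §3. We do not use the isomorphism theorem of [HTY].

## 2. A ramification inequality

Let $(X^{2n},\omega)$ be a symplectic manifold with a complete Riemannian metric. Let $Z\subset X$ be a properly embedded Lagrangian, possibly empty. Let $K\subset X$ be compact, with closed unit neighbourhood $K^+$.

Let $S$ be a compact connected Riemann surface with boundary, minus finitely many boundary points, with a conformal metric. Divide the components of $\partial S$ into two classes, $\partial_{\rm sep}S\neq\emptyset$ and $\partial_ZS$. Suppose that
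$$\int_Sf^2\le P\int_S|df|^2\tag{2}$$
for all compactly supported $f\in W^{1,2}(S)$ that vanish on $\partial_{\rm sep}S$.

Let $(J_z)_{z\in S}$ be a smooth family of $\omega$-compatible almost complex structures, and let $\nu(z,x)\colon T_zS\to T_xX$ be a smooth family of antilinear maps. A *$\kappa$-multisection* is a smooth map $u=(\pi,v)\colon F\to S\times X$ such that:

- $F$ is a possibly disconnected Riemann surface with boundary;
- $\pi$ is a holomorphic $\kappa$-fold branched cover with finitely many ramification points, all interior;
- $dv+J_\pi\circ dv\circ j=\nu(\pi,v)\circ d\pi$.

Put $E(u)=\int_F|dv|^2$ and $b(u)=\sum_{p}(e_p-1)$, where $e_p$ is the ramification index of $\pi$ at $p$. If $S$ is a disc with boundary punctures, then $b(u)=\kappa-\chi(F)$ by Riemann–Hurwitz.

**Theorem B.** *Given $X,Z,K$ and $\delta,M>0$, there is a constant $C$ with the following property. Suppose that $J$ and $\nu$ have $C^1$-norm at most $M$ on $S\times K^+$. Let $u$ be a $\kappa$-multisection such that*

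1. *$v(F)\subset K$, and $v$ maps $\pi^{-1}(\partial_ZS)$ to $Z$;*
2. *for $z\in\partial_{\rm sep}S$, and for all $z$ outside some compact subset of $S$, the $\kappa$ points of $v(\pi^{-1}(z))$ are pairwise at distance at least $2\delta$.*

*Then*
$$b(u)\le C(1+P)(\kappa-1)E(u).$$

Linear growth in $E$ is optimal. Take $S$ to be the unit disc, $X=\mathbb C$, $F=\{y^2=B(z)\}$ and $v=y$, where $B$ is a Blaschke product with $N$ simple zeros. Then $b=N$ and $E=2\pi N$.

The proof rests on a count of zeros.

**Lemma 1.** *Let $G$ be a Riemann surface with boundary. Let $w\colon G\to\mathbb C^N$ be smooth, $\mathbb R^N$-valued on $\partial G$, equal to a nonzero constant outside a compact set, and not identically zero on any component. Suppose that locally $|w_{\bar\zeta}|\le{\rm const}\cdot|w|$, where $\zeta=s+it$ is a holomorphic coordinate. Then the number of interior zeros of $w$ is at most*
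$$\frac1\pi\int_G\frac{|w_{\bar\zeta}|^2}{|w|^2}\,ds\,dt .$$

*Proof.* By the Carleman similarity principle [McS, Theorem 2.3.5], $w$ is locally a continuous invertible matrix times a holomorphic function. At boundary points, apply this to the Lipschitz extension $w(\bar\zeta)=\overline{w(\zeta)}$. Thus $w$ has finitely many zeros, each of finite order.

At a zero of order $m$ we have $w_{\bar\zeta}=O(|\zeta|^m)$, so the leading Taylor term is holomorphic. It equals $a\zeta^m$ with $a\neq0$. Consequently the angular form
$$\theta=|w|^{-2}\operatorname{Im}\sum_k\bar w_k\,dw_k$$
equals $m\,d\arg\zeta+O(1)$ near that zero. It vanishes on $\partial G$ and outside a compact set.

Let $\perp$ denote projection to the Hermitian complement of $w$. Differentiation gives
$$d\theta=2\,\frac{|w_\zeta^\perp|^2-|w_{\bar\zeta}^\perp|^2}{|w|^2}\,ds\wedge dt\ \ge\ -2\,\frac{|w_{\bar\zeta}|^2}{|w|^2}\,ds\wedge dt .$$
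Apply Stokes' theorem outside small discs and half-discs around the zeros, and let their radii tend to zero. We obtain
$$2\pi\sum_{\rm interior}m+\pi\sum_{\rm boundary}m\le2\int_G\frac{|w_{\bar\zeta}|^2}{|w|^2}\,ds\,dt.\qquad\square$$

*Proof of Theorem B.* We may assume $\kappa\ge2$ and $E(u)<\infty$. All constants below depend only on $X,Z,K,\delta,M$.

**Step 1: the surface of pairs.** Away from the branch values, ordered pairs of distinct points in a fibre of $\pi$ form a covering of $S$. Fill in the punctures over the branch values to obtain a branched cover $G\to S$. The two projections $G\to F$ extend holomorphically and have degree $\kappa-1$. Their compositions $v_1,v_2$ with $v$ therefore satisfy
$$\int_G|dv_1|^2=\int_G|dv_2|^2=(\kappa-1)E(u).\tag{3}$$

Near a ramification point write $\pi(\zeta)=\zeta^e$. The curves $\zeta\mapsto(\zeta,\mu\zeta)$, for $\mu^e=1$ and $\mu\ne1$, give $e-1$ distinct points of $G$ at which $v_1=v_2$. Hence the function $\ell=\operatorname{dist}(v_1,v_2)$ has at least $b(u)$ interior zeros.

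**Step 2: the displacement.** Cover $K$ by finitely many Darboux charts $x_\alpha\colon U_\alpha\to\mathbb R^{2n}$ with $U_\alpha\subset K^+$. Choose them so that $x_\alpha(Z\cap U_\alpha)$ lies in the standard Lagrangian subspace $\mathbb R^n$. Choose $\eta_\alpha\in C_c^\infty(U_\alpha,[0,1])$ with $\max_\alpha\eta_\alpha=1$ on $K$.

Shrinking $\delta$ preserves the hypotheses. So assume that $\delta$ is less than $1$ and less than the injectivity radius on $K$, and that the closed $\delta$-neighbourhood of $\operatorname{supp}\eta_\alpha$ lies in $U_\alpha$.

In each chart define $\Phi_\alpha(z,x)\colon\mathbb R^{2n}\to\mathbb C^n$ by
$$\Phi_\alpha(z,x)\bigl(e+J_z(x)e'\bigr)=e+ie',\qquad e,e'\in\mathbb R^n .$$
The bound on $J$ makes $\omega(\cdot,J\cdot)$ uniformly equivalent to the fixed metric. Since $\omega(e',e+Je')=\omega(e',Je')$, the map $\Phi_\alpha$ is well defined. Both it and its inverse are uniformly $C^1$-bounded on $S\times\operatorname{supp}\eta_\alpha$. By construction $\Phi_\alpha J=i\Phi_\alpha$, and $\Phi_\alpha$ is the identity on $\mathbb R^n$.

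Let $\beta\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\delta/2]$ and to $0$ on $[\delta,\infty)$. Define a smooth map $w=(w_0,(w_\alpha)_\alpha)$ on $G$ by
$$w_0=1-\beta(\ell),\qquad w_\alpha=\beta(\ell)\,\eta_\alpha(v_1)\,\Phi_\alpha(z,v_1)\bigl(x_\alpha(v_2)-x_\alpha(v_1)\bigr),$$
where $w_\alpha$ is extended by zero. This map has the following properties.

- It equals $(1,0,\dots,0)$ where $\ell\ge\delta$. This includes the points over $\partial_{\rm sep}S$, which meet every component of $G$, and the complement of a compact set.
- It is real over $\partial_ZS$.
- It vanishes where $\ell=0$.
- On $\{\ell\le\delta\}$ we have $\ell\le C|w|$. To see this, use $w_0$ if $\beta(\ell)\le\frac12$, and otherwise use a chart with $\eta_\alpha(v_1)=1$.

**Step 3: a Cauchy–Riemann inequality.** Away from the branch values, use a coordinate $z=s+it$ of $S$ as a coordinate on $G$. Write the metric of $S$ as $\sigma^2|dz|^2$, and put $Q=\sigma+|\nabla v_1|+|\nabla v_2|$, where $\nabla=(\partial_s,\partial_t)$.

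On the support of $w_\alpha$, work in the chart $x_\alpha$ and put $\Delta=v_2-v_1$. Subtracting the equations for $v_1$ and $v_2$ gives
$$\Delta_s+J_z(v_1)\Delta_t=\bigl(\nu(z,v_2)-\nu(z,v_1)\bigr)\partial_s-\bigl(J_z(v_2)-J_z(v_1)\bigr)\partial_tv_2=O(Q\ell).$$
With $\Phi=\Phi_\alpha(z,v_1)$, it follows that
$$(\partial_s+i\partial_t)(\Phi\Delta)=\Phi\bigl(\Delta_s+J_z(v_1)\Delta_t\bigr)+(\Phi_s+i\Phi_t)\Delta=O(Q\ell).$$
The cutoff factors have derivatives $O(Q)$, so they also contribute $O(Q\ell)$. The derivative of $w_0$ is $O(Q)$ and is supported where $\ell\ge\delta/2$, so it too is $O(Q\ell)$. Hence
$$|w_{\bar z}|\le CQ|w|\ \text{ on }\{\ell<\delta\},\qquad w_{\bar z}=0\ \text{ elsewhere}.$$

The two sides transform in the same way under a holomorphic change of coordinate. By continuity the inequality therefore holds on all of $G$. Lemma 1, Step 1 and (3) now give
$$b(u)\le C\bigl(\operatorname{Area}\{\ell<\delta\}+(\kappa-1)E(u)\bigr),\tag{4}$$
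where the area form on $G$ is pulled back from $S$.

**Step 4: the area term.** Define $f\ge0$ on $S$ by
$$f(z)^2=\sum_{p\in G\text{ over }z}\max(2\delta-\ell(p),0)^2,$$
counting points with multiplicity. This function is continuous, has compact support, and vanishes on $\partial_{\rm sep}S$. Away from the branch values it is locally Lipschitz, and Cauchy–Schwarz gives $|df|^2\le2\sum_p(|dv_1|^2+|dv_2|^2)$.

Finite sets have zero capacity, so $f\in W^{1,2}(S)$. By (2) and (3),
$$\delta^2\operatorname{Area}\{\ell<\delta\}\le\int_Sf^2\le4P(\kappa-1)E(u).$$
Substituting in (4) proves the theorem. $\square$

## 3. The Floer-theoretic setting

We recall the construction of [HTY], allowing different tuples of fibres on different boundary arcs.

Give $\Sigma$ a flat or hyperbolic metric. If $\Sigma$ is punctured, realize it as a Riemannian covering of a closed hyperbolic surface, namely the covering associated with an incompressible subsurface. This replaces the treatment of the ends in [HTY, §7].

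Let $X=T^*\Sigma$ with the Sasaki metric, and put $\lambda=p\,dq$, $\omega=d\lambda$ and $r=|p|$. Identify $\Sigma$ with the zero section. Let $\phi^\tau$ be the geodesic flow, let $\psi(q,p)=(q,p/2)$, and let $L_{\mathbf a}=\sqcup_iT^*_{a_i}\Sigma$. Both $\phi^\tau$ and $\psi$ fix $\Sigma$ pointwise, and
$$\psi\phi^1L_{\mathbf a}=\phi^2L_{\mathbf a},\qquad \lambda|_{\phi^\tau L_{\mathbf a}}=d(\tau r^2/2).\tag{5}$$

Call a compatible almost complex structure *convex* if it preserves $\xi=\ker dr\cap\ker\lambda$ along $\{r=2^k\}$ for all large integers $k$. For noncompact $\Sigma$, we also require it to be bounded, with all derivatives, on each disc bundle. Convexity is preserved by $\phi^\tau$ and $\psi$.

### Data and curves

Let $S$ be a disc with boundary punctures and strip-like ends. A *datum* on $S$ consists of the following.

- **Boundary labels.** In counterclockwise order there are *fibre labels* of times $\tau_0>\dots>\tau_m\ge0$, possibly followed by the label $\Sigma$. A fibre label of time $\tau$ is a family $g_z\phi^\tau L_{\mathbf a}$, where $g_z$ is a path of $C^1$-small, compactly supported Hamiltonian diffeomorphisms, constant on each end. Adjacent labels are transverse at their common puncture.
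- **The equation.** We take a family $J_z$ of convex structures, depending only on $t$ on each end, and a term $\nu$ with compact support in $S\times X$.

Punctures between consecutive times are *inputs*. If there is no label $\Sigma$, the remaining puncture is the *output*.

A *curve* is a finite-energy multisection with these boundary conditions that converges to intersection points at the punctures. Over an arc with a fibre label, its $\kappa$ boundary arcs must lie on the $\kappa$ different components of the label.

These are the data of [HTY, §2.2] with the usual normalizations at infinity: the small perturbing potential is cut off outside a compact set, and the almost complex structures are convex there. The potential may be taken to be zero. Our signs are chosen so that the wrapping is positive.

A family of data is *uniform* if the supports in $X$ and the threshold for $k$ are common to the family, and each $S$ is a union of boundedly many pieces of two kinds:

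- compact connected pieces, each containing a segment with a fibre label, on which the metric and data vary in a compact family;
- flat strips $I\times[0,1]$ of any length, with a fibre label on at least one side, on which $\nu=0$ and the data are independent of $s$ and vary in a compact family.

A single datum is uniform. So is a compact path of data, and so are the consistent families obtained by gluing along strip-like ends.

### Operations

A *pair datum* $\mathfrak a\colon\mathbf a\to\mathbf b$ is a transverse pair $(g\phi^1L_{\mathbf a},L_{\mathbf b})$ together with a path $J_t$. A *generator* is a $\kappa$-tuple of intersection points that uses each component of both Lagrangians once. Let $A(\mathfrak a)$ be the free $R$-module on the generators.

The curvature is nonpositive and $g$ is small. Hence the generators correspond bijectively, through perturbed geodesics, to homotopy classes of $\kappa$-tuples of paths joining $\mathbf a$ to $\mathbf b$ in some order, and they all have degree zero [HTY, Lemma 2.8 and §3]. We require $\star$ to avoid these geodesics. The module $A$ of Theorem A is $A(\mathfrak q)$ for a pair datum $\mathfrak q\colon\mathbf q\to\mathbf q$.

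A *triangle datum* for $\mathfrak a$ has fibre labels of times $1,0$ and the label $\Sigma$, with input end $\mathfrak a$.

Let $\mathfrak a\colon\mathbf a\to\mathbf b$, $\mathfrak b\colon\mathbf b\to\mathbf c$ and $\mathfrak c\colon\mathbf a\to\mathbf c$ be pair data. A *product datum* for them has fibre labels of times $2,1,0$, input ends $\phi^1(\mathfrak a)$ and $\mathfrak b$, and output end $\psi(\mathfrak c)$. In [HTY] the first input is identified using the perturbed flow. A fibrewise Hamiltonian diffeomorphism converts that convention to ours, at the cost of a term $\nu$.

The operations are
$$\mathbf y\cdot\mathbf y'=\sum_u\pm\, c^{2\langle u,\star\rangle}\hbar^{b(u)}\,\mathbf y_{\rm out}(u),\qquad \mathcal F_{\mathfrak a}(\mathbf y)=\sum_u\pm\, c^{2\langle u,\star\rangle}\hbar^{b(u)}[\gamma(u)].\tag{6}$$
The sums run over curves for the product datum and the triangle datum, respectively. The braid $\gamma(u)$ is the boundary of $u$ on $\Sigma$, with its ends joined to $\mathbf a$ and $\mathbf b$ by short paths. The integer $\langle u,\star\rangle$ is the multiplicity at $\star$ of the projection of $u$ to $\Sigma$, capped off along the geodesics as in [HTY, §5]. Both $b(u)$ and $\langle u,\star\rangle$ are additive under gluing.

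### The foundations we use

**(F1)** [CHT; HTY, Lemmas 2.6, 6.1, 6.2]. Regular data can be obtained by arbitrarily small perturbations of $J$, keeping regular ends fixed. For regular data, fixed asymptotics and *fixed* $b$, the curves in (6) form a finite signed set. Each $\gamma(u)$ is a braid avoiding $\star$.

**(F2)** [ES; HTY, Lemma 6.4 and the proof of Proposition 6.5]. Consider a generic uniform one-parameter family of data with fixed input ends. It may be a path of triangle data. It may also be a family of quadrilaterals with labels of times $2,1,0$ and $\Sigma$, joining the two ways of breaking into triangles. Assume that the data at both extremes are regular.

For fixed inputs and *fixed* $b$, the curves form an oriented 1-manifold $\mathcal N_b$. It is compactified by finitely many points: the (broken) curves at the two extremes, and curves with one boundary node on $\Sigma$.

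Along $\mathcal N_b$, the class $c^{2\langle u,\star\rangle}[\gamma(u)]$ is constant except at finitely many crossing changes. These correspond bijectively to the nodal ends of $\mathcal N_{b+1}$. With the weights in (6), a crossing change and its nodal end together contribute
$$\pm c^{2j}\hbar^b\bigl([\gamma_+]-[\gamma_-]-\hbar[\gamma_0]\bigr)\quad\text{for some }j\in\mathbb Z.$$

In [HTY] these statements are written for a single tuple $\mathbf q$, and (F2) for quadrilaterals. Their proofs consist of the index formula, transversality, compactness in fixed genus and local gluing. They use that each fibre label has disjoint components and that all generators have degree zero, but not that the tuples coincide. A path of triangles is the simpler case in which the base does not break.

## 4. Finiteness and multiplicativity

For a tuple $\mathbf y$ of intersection points, put $\|\mathbf y\|^2=\sum_ir(y_i)^2$.

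**Lemma 2.** *Fix a uniform family and inputs $\mathbf y_1,\dots,\mathbf y_m$. Among curves of all Euler characteristics, only finitely many outputs occur. These curves have uniformly bounded energy, and their images lie in one compact set $K\subset X$.*

*Proof.* **Action.** By (5), the pullback of $\lambda$ to the trace $\{(z,x):x\in g_z\phi^\tau L_{\mathbf a}\}$ of a fibre label has the form
$$d(\tau r^2/2+h_1)+h_2\,d\varsigma .$$
Here $\varsigma$ parametrizes the boundary arc, $h_1$ and $h_2$ are uniformly bounded, and $h_2$ vanishes on the strips.

The equation for $v$ gives $\frac12|dv|_J^2=v^*\omega+\frac12|\nu\partial_s|_J^2\,ds\wedge dt$, as densities. Stokes' theorem therefore yields
$$\int_F|dv|^2_J\le\sum_{j=1}^m(\tau_{j-1}-\tau_j)\|\mathbf y_j\|^2-(\tau_0-\tau_m)\|\mathbf y_{\rm out}\|^2+C_0.\tag{7}$$
The output term is omitted when there is a label $\Sigma$. The error terms are bounded values at the punctures, together with integrals of bounded functions over $\kappa$-fold covers of the compact pieces and their boundary arcs. So $C_0$ is independent of $\chi$ and of the output. If $\nu=0$ and all $g_z$ are the identity, then $C_0=0$.

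Inequality (7) bounds the $J$-energy and $\|\mathbf y_{\rm out}\|$. The intersections are transverse, and a fibre label meets each disc bundle in a compact set. So only finitely many outputs occur.

**The fibre direction.** We use a variant of the integrated maximum principle [AS, Lemma 7.2]. Choose a level $r=\rho$ along which all $J_z$ preserve $\xi$, lying above all the asymptotic points and the supports of $g_z$ and $\nu$.

The form $dr\wedge\lambda$ annihilates $\xi$ and equals $r\omega$ on the symplectic complement of $\xi$. Hence $(dr\wedge\lambda)(e,J_ze)\ge0$ along $\{r=\rho\}$. By smoothness, this quantity is at least $-C\varepsilon|e|^2$ on $\{\rho\le r\le\rho+\varepsilon\}$.

Let $\eta(r)$ increase from $0$ to $1$ on $[\rho,\rho+\varepsilon]$, with $0\le\eta'\le2/\varepsilon$. By (5), the restriction of $\eta\lambda$ to each label has a primitive that vanishes for $r\le\rho$. Thus $\int_Fv^*d(\eta\lambda)=0$, and
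$$\tfrac12\int_F\eta\,|dv|_J^2=-\int_F\eta'\,v^*(dr\wedge\lambda)\le2C\int_{\{\rho<r\circ v<\rho+\varepsilon\}}|dv|^2 .$$
The right side tends to zero with $\varepsilon$. So $v$ is locally constant on $\{r\circ v>\rho\}$, and this set is a union of components of $F$. Every component has a puncture, near which $r<\rho$. Hence $r\circ v\le\rho$. On this disc bundle the metrics are uniformly equivalent, so $E(u)$ is bounded.

**The base direction.** This step is needed only for noncompact $\Sigma$. Let $K_0$ be a compact set containing the support of $\nu$ in $X$ and the parts of all fibre labels in $\{r\le\rho\}$. Suppose that $v(p)$ has distance $D$ from $K_0$.

Join $\pi(p)$ to an arc with a fibre label by a path of bounded length, and lift this path to $F$ starting at $p$. The image of the lift under $v$ ends in $K_0$. So the lift contains at least $D/3-2$ points whose unit balls in $S\times X$ are disjoint and miss $S\times K_0$.

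In these balls $u$ is $(j\oplus J_z)$-holomorphic, with boundary only on the Lagrangian $\partial S\times\Sigma$, and the geometry is uniformly bounded. The monotonicity lemma [S, §§4.3, 4.7] gives a positive lower bound, independent of the genus, for the area of $u$ in each ball. All the balls lie over a subset of $S$ of bounded area, over which the energy bound controls the area of $u$. So $D$ is bounded. $\square$

**Proposition 3.** *For a uniform family and fixed inputs, $b(u)$ is bounded.*

*Proof.* We apply Theorem B with $Z=\Sigma$, with $K$ from Lemma 2, and with $\partial_{\rm sep}S$ the union of the arcs with fibre labels.

The components of a fibre label meet $K$ in disjoint compact sets, and the labels vary in a compact family. So these sets are at distance at least $3\delta$ for some uniform $\delta>0$. This gives hypothesis 2 over $\partial_{\rm sep}S$. It also gives hypothesis 2 near each puncture, since the $\kappa$ limit points there lie on different components of a fibre label.

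Uniformity provides the bound $M$. Inequality (2) holds on each strip with constant $1$, by integrating in $t$ from a side with a fibre label. It holds uniformly on the compact pieces by the ordinary Poincaré inequality. Summing over the pieces gives a uniform $P$. Finally, $E(u)$ is bounded by Lemma 2. $\square$

By Lemma 2, Proposition 3 and (F1), both sums in (6) are finite. This proves **part 1 of Theorem A**.

*Remark.* Lemma 2 and Proposition 3 use neither the curvature assumption nor the number of inputs. So all the wrapped $A_\infty$-operations for fibres of $T^*S^2$ are also polynomial in $\hbar$.

**Proposition 4.** *The map $\mathcal F_{\mathfrak a}\colon A(\mathfrak a)\to H(\mathbf a,\mathbf b)$ does not depend on the triangle datum. For any regular product datum,*
$$\mathcal F_{\mathfrak c}(\mathbf y\cdot\mathbf y')=\mathcal F_{\mathfrak a}(\mathbf y)\,\mathcal F_{\mathfrak b}(\mathbf y')\quad\text{in }H(\mathbf a,\mathbf c).$$

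*Proof.* For a family as in (F2), Proposition 3 shows that $\mathcal N_b$ is empty for large $b$. The weighted counts at the two extremes therefore differ by a *finite* sum of multiples of the skein relation. So they agree in the uncompleted module. Applied to a path of triangle data, this proves the first claim.

We may now choose the triangle data so that $\phi^1$ of the triangle for $\mathfrak a$ can be glued to the triangle for $\mathfrak b$ at their corners between $\phi^1L_{\mathbf b}$ and $\Sigma$. We can also glue the product datum to $\psi$ of the triangle for $\mathfrak c$. Join these two broken quadrilaterals by a generic uniform family. The counts at its extremes are the two sides of the identity. $\square$

## 5. Surjectivity

**Lemma 5.** *Let $\mathcal K$ be a compact set of $\kappa$-tuples of distinct points of $\Sigma\setminus\{\star\}$. There is $\varepsilon>0$ with the following property. Suppose that $\mathbf a\in\mathcal K$, that $\operatorname{dist}(a_i,b_i)<\varepsilon$ for all $i$, and that the geodesics from $\mathbf a$ to $\mathbf b$ avoid $\star$. Then there are a regular pair datum $\mathfrak s\colon\mathbf a\to\mathbf b$ and a generator $\mathbf y$ with*
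$$\mathcal F_{\mathfrak s}(\mathbf y)=\pm[\gamma_{\mathbf a\mathbf b}],$$
*where $\gamma_{\mathbf a\mathbf b}$ is the braid formed by the short geodesics from $a_i$ to $b_i$.*

*Proof.* By compactness, it suffices to prove the conclusion for large $n$ along any sequence $(\mathbf a^n,\mathbf b^n)\to(\mathbf a,\mathbf a)$ of such pairs.

Fix a convex $J^0$ that also preserves $\xi$ along $\{r=1\}$. Choose regular pair and triangle data with $g_z=\mathrm{id}$ and $\nu=0$. Choose their structures $J^n_z$ to preserve $\xi$ along $\{r=1\}$ and to converge to $J^0$, uniformly with all derivatives, on $\{r\le2\}$. Let $\mathbf y^n$ be the generator given by the short geodesics.

By (7), every curve with input $\mathbf y^n$ satisfies
$$\int_F|dv|_J^2\le\sum_i\operatorname{dist}(a_i^n,b_i^n)^2\longrightarrow0 .$$
The proof of Lemma 2, with $\rho=1$, confines all these curves to one compact set. The constants $\delta,M,P$ can also be chosen independently of $n$. So Theorem B gives $b(u)<1$ for large $n$. The curves are then exactly the $\kappa$-tuples of ordinary holomorphic triangles, where the $i$-th triangle has boundary on
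$$\phi^1T^*_{a_i^n}\Sigma,\qquad T^*_{b_i^n}\Sigma,\qquad\Sigma .$$

In the limiting problem the energy is zero, so the only triangle is the constant one at $a_i$. Its linearized operator has index zero, because its corners have degree zero. The operator is injective: an element of its kernel is a finite-energy holomorphic triangle in $T_{a_i}X$ with boundary on three linear Lagrangians, and such a triangle has zero area. So the constant triangle is regular.

The energy tends to zero, so there is no bubbling or breaking as $n\to\infty$. By Gromov compactness and the implicit function theorem, for large $n$ there is exactly one triangle for each $i$, and it converges uniformly to the constant one.

Thus the sum defining $\mathcal F_{\mathfrak s}(\mathbf y^n)$ has a single term. The components of this curve project into small disjoint discs around the points $a_i$, and these discs miss $\star$. Hence $\langle u,\star\rangle=0$ and $[\gamma(u)]=[\gamma_{\mathbf a^n\mathbf b^n}]$. $\square$

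**Proposition 6.** *The map $\mathcal F\colon A\to H_\kappa(\Sigma)$ is surjective.*

*Proof.* Let $\gamma$ be a braid from $\mathbf q$ to $\mathbf q$ in $\Sigma\setminus\{\star\}$. Take $\mathcal K$ to be a compact neighbourhood of the set of configurations through which $\gamma$ passes. Subdivide $\gamma$ finely, at configurations $\mathbf a^0=\mathbf q,\mathbf a^1,\dots,\mathbf a^N=\mathbf q$ with $N\ge2$. Then
$$[\gamma]=[\gamma_{\mathbf a^0\mathbf a^1}]\cdots[\gamma_{\mathbf a^{N-1}\mathbf a^N}].$$
Only countably many geodesic rays from a given point of $\Sigma\setminus\{\star\}$ pass through $\star$. So we may perturb the intermediate configurations until all geodesics from $\mathbf q$ to $\mathbf a^j$, and from $\mathbf a^{j-1}$ to $\mathbf a^j$, avoid $\star$.

Lemma 5 gives pair data $\mathfrak s_j\colon\mathbf a^{j-1}\to\mathbf a^j$ and generators $\mathbf y_j$ that map to these short braids, up to sign. Choose regular pair data $\mathfrak c_j\colon\mathbf q\to\mathbf a^j$, with $\mathfrak c_1=\mathfrak s_1$ and with $\mathfrak c_N=\mathfrak q$ the given datum. Choose regular product data for each triple $(\mathfrak c_{j-1},\mathfrak s_j,\mathfrak c_j)$.

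Set $x_1=\mathbf y_1$ and $x_j=x_{j-1}\cdot\mathbf y_j$. By §4, each $x_j$ is a finite sum, so it lies in $A(\mathfrak c_j)$. By Proposition 4, the element $x_N\in A$ satisfies $\mathcal F(x_N)=\pm[\gamma]$. Braids span $H_\kappa(\Sigma)$, so $\mathcal F$ is onto. $\square$

## 6. Injectivity

We need to know that the relations (1) cause no collapse at any finite order in $\hbar$. For $c=1$ and complex coefficients, this is an instance of Etingof's formal flatness theorem [E]. We give an integral proof that includes $c$. It integrates invariants of singular braids, in the manner of Vassiliev theory and of Kalfagianni and Lin [KL].

Let $\mathcal P$ be the space of $\kappa$-tuples of smooth paths that start at $\mathbf q$ and end at a permutation of $\mathbf q$, with collisions allowed. Since $\pi_2(\Sigma)=0$, each component of $\mathcal P$ is simply connected. Let $W$ be the free $\mathbb Z[c^{\pm1}]$-module on $\pi_0(\mathcal P)$.

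In each component $e$ choose a braid $\gamma^e$ avoiding $\star$. For $\gamma\in e$ avoiding $\star$, let $n(\gamma)$ be the intersection number with $\star$ of a homotopy from $\gamma^e$ to $\gamma$. This is well defined because $e$ is simply connected.

**Lemma 7.** *There are $R$-linear maps $I_k\colon H_\kappa(\Sigma)\to W[\hbar]/(\hbar^k)$, for $k\ge0$, with $I_{k+1}\equiv I_k \pmod{\hbar^k}$ and $I_1[\gamma]=c^{2n(\gamma)}e$ for every braid $\gamma\in e$ avoiding $\star$.*

*Proof.* Start with $I_0=0$. Suppose that $I_k$ has been constructed, with $I_k[\gamma^e]=e$ for all $e$.

Call $\sigma\in\mathcal P$ a *singular braid* if it has exactly one collision, between two strands with different velocities. It has two resolutions $\sigma_\pm$ and an oriented smoothing $\sigma_0$. If $\sigma$ avoids $\star$, put
$$f(\sigma)=c^{-2n(\sigma)}\,\hbar\,I_k[\sigma_0]\in W[\hbar]/(\hbar^{k+1}).$$
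By the second relation in (1), $f$ is invariant under isotopies of singular braids in $\Sigma$, including those that cross $\star$.

For a braid $\gamma\in e$, take a generic path in $\mathcal P$ from $\gamma^e$ to $\gamma$ and set
$$I_{k+1}[\gamma]=c^{2n(\gamma)}\Bigl(e+\sum_\sigma\pm f(\sigma)\Bigr).\tag{8}$$
The sum runs over the singular braids on the path. The sign is $+$ when the path passes from $\sigma_-$ to $\sigma_+$.

We check that (8) does not depend on the path. Any loop in $e$ bounds a generic disc. Collisions with equal velocities, triple collisions, and tuples with three separate collisions all have codimension three. So the disc meets the collision locus in an immersed curve with transverse double points, and each double point is a tuple $\sigma$ with two separate collisions.

It suffices to check a small loop around such a double point. Up to the factor $\pm c^{-2n(\sigma)}\hbar$, the sum around it is
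$$\bigl(I_k[\sigma_{0+}]-I_k[\sigma_{0-}]\bigr)-\bigl(I_k[\sigma_{+0}]-I_k[\sigma_{-0}]\bigr)=\hbar I_k[\sigma_{00}]-\hbar I_k[\sigma_{00}]=0 .$$
Thus (8) is well defined. It satisfies the second relation in (1) by construction.

Modulo $\hbar^k$, the function $I_{k+1}$ has the same values as $I_k$ on the braids $\gamma^e$ and the same jumps across singular braids. So it agrees with $I_k$ modulo $\hbar^k$. Therefore
$$I_{k+1}[\sigma_+]-I_{k+1}[\sigma_-]=\hbar I_k[\sigma_0]=\hbar I_{k+1}[\sigma_0],$$
and $I_{k+1}$ descends to $H_\kappa(\Sigma)$. For $k=0$ we have $f=0$, which gives the formula for $I_1$. $\square$

*Proof of part 2 of Theorem A.* Let $\mathbf y\mapsto e_{\mathbf y}$ be the bijection from generators to $\pi_0(\mathcal P)$ described in §3.

Only unbranched curves contribute to $I_1\mathcal F(\mathbf y)$. Such a curve consists of $\kappa$ discs. The fibres are contractible, so the projections of these discs give homotopies from the strands of $\gamma(u)$ to the geodesics of $\mathbf y$. Hence
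$$I_1\mathcal F(\mathbf y)=m_{\mathbf y}\,e_{\mathbf y}\qquad\text{for some }m_{\mathbf y}\in\mathbb Z[c^{\pm1}].$$
The map $I_1$ is onto, and so is $\mathcal F$ by Proposition 6. So every $m_{\mathbf y}$ is a unit, and $\ker(I_1\mathcal F)=\hbar A$.

Let $x\in A$ be nonzero. Since $A$ is free, we can write $x=\hbar^jx'$ with $x'\notin\hbar A$. Then
$$I_{j+1}\mathcal F(x)=\hbar^j\,I_1\mathcal F(x')\ne0\quad\text{in }W[\hbar]/(\hbar^{j+1}).$$
So $\mathcal F$ is injective. It is surjective by Proposition 6 and multiplicative by Proposition 4. Hence $A$ is an associative unital $R$-algebra and $\mathcal F$ is an isomorphism of $R$-algebras. In particular, $A$ is independent of the Floer data up to isomorphism over $R$. $\square$

The Corollary follows by base change along $R\to k$. The elements $\mathcal F(\mathbf y)$ form an $R$-basis of $H_\kappa(\Sigma)$.
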